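\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbf E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\numberwithin{equation}{section}
\begin{document}

\title[Unavoidable singularities of equidistants]{Unavoidable singularities of equidistants\\ and concurrent chords of convex bodies\\ and Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{57R45, 58K30, 53D12, 52A20, 55N15.}
\keywords{Wigner caustic, Centre symmetry set, Lagrangian singularities, Affine diameters}

\begin{abstract}
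We extend the theorem on cusps of the Wigner caustic of an oval to high dimensions. The Wigner caustic of every ovaloid in $\R^n$, and every affine equidistant of a Lagrangian submanifold of $\R^{2n}$, has a point of corank at least $\sqrt{2n}-\log_2n-7$. The leading term is sharp. For generic ovaloids and generic Lagrangian submanifolds of large dimension, all singularities up to any given Milnor number are present. Then, we show that for large $n$ a $C^\infty$-generic ovaloid has a point lying on at least $e^{\sqrt n/25}$ affine diameters, and a point which is the centroid of at least as many hyperplane sections. Gr\"unbaum asked for $n+1$ in both problems. The largest number of diameters of a generic ovaloid which can coalesce at a point is $\exp(n^{1/2+o(1)})$.
\end{abstract}

\maketitle

\section{Introduction}

The chords joining points of an ellipse with parallel tangents all pass through one point, which bisects them. When the ellipse is deformed into a generic oval, this point opens up into two curves. The midpoints of the chords trace the {\it Wigner caustic} \cite{Ber}, and the chords envelop the {\it centre symmetry set} \cite{Jan}. No choice of deformation makes these curves smooth: each has at least three cusps \cite{Ber}, \cite{GH}. For the Wigner caustic this is the Blaschke--S\"uss theorem on opposite points with equal curvatures (see \cite{DZ}).

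In higher dimensions, the local theory of these sets was developed by Giblin and Zakalyukin \cite{GZ} for hypersurfaces and by Domitrz and Rios \cite{DR} for Lagrangian submanifolds. It tells us which singularities {\it can} appear. For instance, it is shown in \cite{DR} that the simple stable caustics are realized as affine equidistants of suitable Lagrangian submanifolds. The global results of \cite{DR}, which say that some singularities {\it must} appear, concern plane curves only.

A second global question is older. A chord of a convex body $K\subset\R^n$ with parallel supporting hyperplanes at its ends is an {\it affine diameter}, and the centre symmetry set is the bifurcation set for the number of diameters through a point. How large must this number get? Kosi\'nski \cite{Kos} found a point on three diameters, and Gr\"unbaum asked whether there is always a point on $n+1$ of them (see \cite{Gr2}, \cite{Sol}). He also asked \cite{Gr1} whether some interior point is the centroid of $n+1$ hyperplane sections. Pat\'akov\'a, Tancer and Wagner \cite{PTW} obtained four sections for $n\ge 3$, and Jiao and Zhu \cite{JZ} recently obtained five. The Stiefel--Whitney class method of Karasev and Blagojevi\'c \cite{Kar}, \cite{BK} gives bounds which are at most linear and depend on the binary expansion of $n$: it yields $n/2+1$ for $n=2^l-2$, but only $2$ for $n=2^l-1$.

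In this paper we show that in high dimensions every singularity of finite multiplicity is unavoidable, and that for generic smooth bodies the numbers in both of Gr\"unbaum's problems grow faster than any power of $n$. The results quoted in the last paragraph hold for all convex bodies, whereas our counts hold on an open and dense set of smooth ones.

Section \ref{defs} fixes the definitions, and section \ref{families} presents the generating families which allow us to treat diameters, sections and Lagrangian submanifolds together.

In section \ref{corank-section} we prove a theorem of Borsuk--Ulam type for symmetric matrices. From it we deduce Theorem \ref{corank}: the Wigner caustic of every ovaloid in $\R^n$ has a point of corank at least
\begin{equation}\label{rho}
\rho(n)=\sqrt{2n}-\log_2 n-7,
\end{equation}
and every Lagrangian submanifold of $\R^{2n}$ has a $k$-parallel pair with $k\ge\rho(n)$. For a generic ovaloid all coranks are less than $\sqrt{2n}$.

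In section \ref{universal-section} we prove Theorem \ref{universal}. It states that, for $n$ large in terms of $\mu$, every singularity with Milnor number at most $\mu$ occurs on the Wigner caustic of a generic ovaloid and on any given equidistant of a generic Lagrangian submanifold.

Section \ref{cubic-section} is independent of the others. We show there, by Lagrangian integral geometry, that every nondegenerate real cubic form has a perturbation with exponentially many real critical points.

Finally, section \ref{chords-section} contains the main result, Theorem \ref{main}, which gives $e^{\sqrt n/25}$ concurrent diameters, as many sections with a common centroid, and as many chords of a Lagrangian submanifold with a common midpoint. The diameters are found arbitrarily close to one another, and Theorem \ref{local} shows that for such diameters the exponent $\sqrt n$ is optimal up to a logarithmic factor.

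\section{Definition of equidistants and diameters}\label{defs}

An {\bf ovaloid} is a convex body $K\subset\R^n$, $n\geq 2$, whose boundary is smooth and has positive curvature. Its support function $h$ is smooth and positively homogeneous of degree one on $\R^n\setminus\{0\}$, and $a(u)=\nabla h(u)$ is the boundary point with outer normal $u$. We put
$$
f(u)=\tfrac12\big(h(u)-h(-u)\big),\qquad w(u)=h(u)+h(-u),
$$
so that $w$ is the {\bf width function} of $K$.

\begin{defn}
The {\bf affine diameters} of $K$ are the segments $[a(u),a(-u)]$. The {\bf affine $\lambda$-equidistant} $E_\lambda(K)$ is the set of points $\lambda a(u)+(1-\lambda)a(-u)$, and $E_{1/2}(K)$ is the {\bf Wigner caustic}. It is parametrized by $\nabla f:S^{n-1}\to\R^n$, and its {\bf corank} at $u$ is the dimension of the kernel of the differential of this map.
\end{defn}

The differential is $\frac12(h''(u)-h''(-u))$, restricted to $u^\perp$. Thus the corank is the dimension of the largest subspace on which the Weingarten maps at $a(u)$ and $a(-u)$ agree.

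\begin{defn}[\cite{DR}]
Let $L\subset(\R^{2n},\sum dp_i\wedge dq_i)$ be a smooth Lagrangian submanifold. Distinct points $a^+,a^-\in L$ form a {\bf $k$-parallel pair} if $T_{a^+}L\cap T_{a^-}L$, as a linear subspace of $\R^{2n}$, has dimension $k$. The equidistant $E_\lambda(L)$ consists of the points $\lambda a^++(1-\lambda)a^-$ for all such pairs with $k\ge1$.
\end{defn}

For Lagrangian submanifolds, $\lambda\in\R\setminus\{0,1\}$ is fixed throughout. A property is {\bf generic} if it holds on an open dense set in the $C^\infty$ topology, either of support functions on $S^{n-1}$ or of Lagrangian embeddings of a given closed manifold.

\section{Generating families}\label{families}

We use three families $F(\xi,u)$ of functions of $u$ with parameter $\xi$. The first two belong to an ovaloid, and $u\in S^{n-1}$:
\begin{align}
F(x,u)&=\frac{f(u)-x\cdot u}{w(u)}, \qquad x\in\R^n, \tag{D}\\
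F(x,\tau,u)&=\vol\{y\in K:(y-x)\cdot u\ge0\}-\tau, \qquad x\in\operatorname{int}K,\ \tau\in\R. \tag{S}
\end{align}

The third is the family of \cite{DR}. In suitable affine symplectic coordinates, a piece of $L$ is the graph $p=\nabla S(q)$ over a ball centred at $0$. Nearby embeddings are described, over a smaller ball, by nearby functions $S$. For $x=(p,q)$ and $u\in\R^n$ put $q^+=\frac{q+u}{2\lambda}$, $q^-=\frac{q-u}{2(1-\lambda)}$. Where $q^+$ and $q^-$ are distinct points of the ball, let
\begin{equation}
F(x,\tau,u)=2\lambda^2S(q^+)-2(1-\lambda)^2S(q^-)-p\cdot u-\tau. \tag{L}
\end{equation}
The parameter $\tau$ serves only to let us work at the critical value $0$ in all three cases. We write $Y$ for the object which defines $F$, that is, for $K$, or for $L$ together with $S$.

\begin{prop}\label{critical}
The point $u$ is critical for $F(\xi,\cdot)$ if and only if:
\begin{itemize}
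\item[(D)] $x$ lies on the line through $a(u)$ and $a(-u)$. The critical value is $0$ exactly when $x=\nabla f(u)$, and then the Hessian is $f''(u)|_{u^\perp}/w(u)$.
\item[(S)] $x$ is the centroid of $K\cap(x+u^\perp)$.
\item[(L)] $x=\lambda a^++(1-\lambda)a^-$, where $a^\pm=(\nabla S(q^\pm),q^\pm)$. The Hessian is $\frac12(S''(q^+)-S''(q^-))$, so it has corank $k$ exactly when $a^+,a^-$ is a $k$-parallel pair.
\end{itemize}
\end{prop}

\begin{proof}
In case (D), $F$ is homogeneous of degree $0$ in $u$, and $u$ is critical if and only if $x=\nabla f(u)-F\,\nabla w(u)$. Here $\nabla f(u)$ is the midpoint of the diameter and $\nabla w(u)=a(u)-a(-u)$. Conversely, if $x=\nabla f(u)-c\nabla w(u)$, taking the scalar product with $u$ gives $c=F$. The formula for the Hessian follows. Case (S) is Dupin's theorem, in the form proved in \cite{PTW}. Case (L) is obtained by differentiation.
\end{proof}

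Write $j^kF(\xi,u)$ for the $k$-jet of $F(\xi,\cdot)$ at $u$. By a {\bf perturbation} of $Y$ we mean the addition of a small function $\sum t_i\varphi_i$ to $h$ or to $S$. The $\varphi_i$ are required to be odd in case (D), so that the width function is preserved, and compactly supported in case (L).

\begin{lem}\label{jets}
For every $k$ and $(\xi_0,u_0)$ there are finitely many $\varphi_i$ such that $t\mapsto j^kF_t(\xi_0,u_0)$ is a submersion at $t=0$ onto the space of $k$-jets at $u_0$. Consequently, an arbitrarily small perturbation makes $j^kF$ transversal, on a given compact set, to finitely many given submanifolds of the jet bundle.
\end{lem}

\begin{proof}
In case (D), an odd function can have any jet at $u_0$. In case (L), take functions supported near $q^+$. In case (S), let $\varrho$ be the radial function of $K$ about $x$. Then
$$F=\frac1n\int_{\theta\cdot u\ge0}\varrho(\theta)^n\,d\theta-\tau .$$
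If $\nu(\theta)$ is the outer normal at $x+\varrho(\theta)\theta$, the variation $\varphi$ of $h$ produces the variation $\varphi(\nu(\theta))/(\theta\cdot\nu(\theta))$ of $\varrho$. Since $\nu$ is a diffeomorphism, the variation of $F$ is the hemispherical transform of an arbitrary smooth function. This transform is invertible on smooth odd functions \cite{Rub}, so again every jet is obtained.

For the last statement, cover the compact set by finitely many neighbourhoods on which the first statement holds, use all the corresponding $\varphi_i$ together, and apply Sard's theorem.
\end{proof}

Let $\Sigma^r$ be the manifold of $2$-jets with value $0$, differential $0$ and Hessian of corank $r$.

\begin{defn}
We call $(\xi_0,u_0)$ a {\bf transverse point of corank $r$} if $j^2F$ meets $\Sigma^r$ transversally there. Its {\bf cubic form} is the cubic term of the Taylor series of $F(\xi_0,\cdot)$ at $u_0$, restricted to the kernel of the Hessian.
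\end{defn}

By the Morse lemma with parameters \cite{AGV}, near such a point there are coordinates $(v,v')$ on the $u$-space, depending on $\xi$, in which
\begin{equation}\label{split}
F=G(\xi,v)+Q(v'),\qquad v\in\R^r,\qquad G(\xi_0,v)=C(v)+O(|v|^4).
\end{equation}
Here $Q$ is a nondegenerate quadratic form and $C$ is the cubic form. Transversality says that $(G,\partial_vG,\partial^2_vG)$ is a submersion at $(\xi_0,0)$.

\begin{lem}\label{rescale}
Let $P$ range over a bounded open set of polynomials of degree at most $2$ on $\R^r$. For small $\varepsilon>0$ there are smooth maps $\xi_\varepsilon(P)$, $v_\varepsilon(P)$, tending to $\xi_0$ and $0$ as $\varepsilon\to0$, such that
$$
\varepsilon^{-3}G\big(\xi_\varepsilon(P),\,v_\varepsilon(P)+\varepsilon v\big)\longrightarrow P(v)+C(v)
$$
with all derivatives in $(P,v)$, uniformly for bounded $v$.
\end{lem}

\begin{proof}
Let $P=P_0+P_1+P_2$ be the decomposition by degree. Using a local section of the submersion, choose $\xi_\varepsilon,v_\varepsilon$ so that the Taylor polynomial of degree $2$ of $G(\xi_\varepsilon,v_\varepsilon+\cdot)$ is $\varepsilon^3P_0+\varepsilon^2P_1+\varepsilon P_2$. The left-hand side then equals
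$$
P(v)+\frac12\int_0^1(1-s)^2\,\partial_v^3G(\xi_\varepsilon,v_\varepsilon+s\varepsilon v)[v,v,v]\,ds .
$$
This is smooth in $(\varepsilon,P,v)$ up to $\varepsilon=0$, where it equals $P+C$.
\end{proof}

\section{The corank of equidistants}\label{corank-section}

\begin{thm}\label{corank}
Let $\rho(n)$ be given by \eqref{rho}.
\begin{itemize}
\item[(i)] The Wigner caustic of every ovaloid in $\R^n$ has a point of corank at least $\rho(n)$. For a generic ovaloid, all its points have corank less than $\sqrt{2n}$.
\item[(ii)] Every Lagrangian submanifold of $\R^{2n}$, closed or not, has a $k$-parallel pair with $k\ge\rho(n)$. There are Lagrangian graphs on which $k<\sqrt{2n}$ for all pairs.
\end{itemize}
\end{thm}

The proof rests on the following theorem. Here $\Sym_N$ is the space of real symmetric $N\times N$ matrices.

\begin{thm}\label{odd}
Let $1\le k\le m$ and $d\ge 2k\big(k+2+\log_2(2m)\big)$. Every continuous map $A:S^d\to\Sym_{2m}$ with $A(-u)=-A(u)$ takes a value of corank at least $2k$.
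\end{thm}

\begin{rem}
The matrices of corank $2k$ have codimension $2k^2+k$, so the leading term of the bound cannot be lowered. The parity of the degree of the determinantal variety forces corank $r$ in $\Sym_N$ only when $N\equiv\pm r$ modulo $2^{\lceil\log_22r\rceil}$ \cite{FFL}, \cite{FK}. To reach all $N$ we replace parity by a $2$-adic valuation and cohomology by $K$-theory. The use of $K$-theory for spaces of symmetric matrices goes back to \cite{ALP} and \cite{CP}, which treat corank at most one.
\end{rem}

\begin{proof}[Proof of Theorem \ref{odd}]
Give $V=\C^{2m}$ its standard symmetric bilinear form. Let $X$ be the compact complex manifold of isotropic flags $0=W_0\subset W_1\subset\dots\subset W_k$, with $\dim W_i=i$. The complex symmetric matrices $B$ such that $BW_i\subset W_{i-1}$ for $1\le i\le k$ form a homogeneous subbundle of the trivial bundle of all complex symmetric matrices. Let $E$ be the quotient bundle, and let $\gamma$ be the complexified tautological line bundle of $\R P^d$. Then $A$ defines a section of $\gamma\otimes E$ over $\R P^d\times X$.

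At a zero of this section, $A(u)$ preserves $W_k$ and is nilpotent on it. A real symmetric matrix is diagonalizable, so $A(u)$ vanishes on $W_k$, and hence also on $\overline{W}_k$. Isotropy gives $W_k\cap\overline W_k=0$, so the corank is at least $2k$. We therefore suppose that the section has no zero, and derive a contradiction.

{\it Step 1: a divisibility.} The Koszul complex of the section is exact, so $\sum_j(-\gamma)^j\Lambda^jE^*=0$ in $K(\R P^d\times X)$. Let $\ell_i=W_i/W_{i-1}$ and
$$
\beta=\bigotimes_{i=1}^k\ell_i^{-1}\otimes(\ell_i\oplus\ell_i^{-1})^{\otimes(k-i)},\qquad
Z(t)=\sum_j(-t)^j\chi(X,\beta\otimes\Lambda^jE^*).
$$
Multiplying by $\beta$ and pushing forward along $X$, we get $Z(\gamma)=0$ in $K(\R P^d)$. Taking ranks gives $Z(1)=0$. As $\gamma^2=1$, it follows that $Z(-1)$ is even and $Z(\gamma)=\frac12Z(-1)(1-\gamma)$. The element $1-\gamma$ has order $2^{\lfloor d/2\rfloor}$ \cite{Ad}. Writing $\operatorname{ord}_2$ for the $2$-adic valuation, we obtain
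\begin{equation}\label{div}
\operatorname{ord}_2Z(-1)\ge\lfloor d/2\rfloor+1>d/2 .
\end{equation}

{\it Step 2: the value of $Z(-1)$.} Choose a basis $e_{\pm1},\dots,e_{\pm m}$ of $V$ with $e_i\cdot e_j=\delta_{i,-j}$. The torus $(\C^*)^m$ acts on $e_{\pm i}$ with weight $x_i^{\pm1}$, and its fixed points in $X$ are the isotropic coordinate flags. By the holomorphic Lefschetz formula \cite{AB}, the equivariant Euler characteristic of a bundle is the sum, over the fixed points, of the character of the fibre divided by $\prod(1-\theta)$, where $\theta$ runs over the cotangent weights.

Consider the flag $W_i=\langle e_1,\dots,e_i\rangle$. The tangent space has a filtration with quotients $\operatorname{Hom}(\ell_i,W_i^\perp/W_i)$, so the cotangent weights are $x_ix_j^{\pm1}$, for $i\le k$ and $i<j\le m$. The fibre of $E^*$ is spanned by the functionals $B\mapsto b'\cdot Bb$ with $b\in W_i$, $b'\in W_{i-1}^\perp$. As a subspace of the symmetric square of $V$ it has the basis $e_ie_{\pm j}$, for $i\le k$ and $i\le j\le m$. Its weights are therefore the cotangent weights, together with $x_i^2$ and $1$ for each $i\le k$.

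Put $y_i=x_i+x_i^{-1}$. Then $(1\pm x_ix_j)(1\pm x_i/x_j)=x_i(y_i\pm y_j)$, and this flag contributes
$$
\prod_{i=1}^k\Big(x_i^{-1}y_i^{k-i}\cdot2(1+x_i^2)\prod_{j>i}\frac{y_i+y_j}{y_i-y_j}\Big)
=2^k\prod_{i=1}^k\Big(y_i^{k-i+1}\prod_{j>i}\frac{y_i+y_j}{y_i-y_j}\Big)
$$
to the equivariant version of $Z(-1)$. The other fixed points arise from an ordered choice of $k$ indices and a choice of $k$ signs. The signs do not affect the $y_i$. So the total is $4^kP_\delta(y_1,\dots,y_m)$, where $P_\delta$ is the Schur $P$-function of the partition $\delta=(k,k-1,\dots,1)$, that is, the Hall--Littlewood polynomial with parameter $-1$ \cite[III.2]{Mac}. For this partition $P_\delta$ equals the Schur function $s_\delta$ \cite[III.8, Example 3]{Mac}. Setting $x_i=1$ and using the hook-content formula, we find
\begin{equation}\label{Z}
Z(-1)=4^k\,2^{k(k+1)/2}\prod_{(i,j)\in\delta}\frac{m+j-i}{2(k+1-i-j)+1}.
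\end{equation}

{\it Step 3: the valuation.} The denominators in \eqref{Z} are odd. The numerators in the row of length $l$ are $l$ consecutive positive integers less than $2m$, so their product is $l!\binom bl$ with $b<2m$. We have $\operatorname{ord}_2l!\le l-1$ and, by Kummer's theorem, $\operatorname{ord}_2\binom bl\le\log_2b$. Hence
$$
\operatorname{ord}_2Z(-1)\le2k+\frac{k(k+1)}2+\frac{k(k-1)}2+k\log_2(2m)\le \frac d2,
$$
which contradicts \eqref{div}.
\end{proof}

\begin{cor}\label{odd-n}
Every continuous odd map $S^{n-1}\to\Sym_n$ takes a value of corank at least $\rho(n)+1$.
\end{cor}

\begin{proof}
Let $l=2+\log_2(n+1)$ and let $2k$ be the largest even integer not exceeding $\sqrt{2n}-l$. Then $2k>\rho(n)+2$, and we may assume $k\ge1$. Also $2k(k+l)=\frac12((2k+l)^2-l^2)\le n-1$. Apply Theorem \ref{odd}, after adding a zero row and column if $n$ is odd. This costs at most $1$ in the corank.
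\end{proof}

\begin{prop}\label{dense}
In each of the cases {\rm(D), (S), (L)}:
\begin{itemize}
\item[(a)] $F$ has a critical point with value $0$ and corank at least $\rho(n)$.
\item[(b)] After an arbitrarily small perturbation of $Y$, the family has a transverse point of corank at least $\rho(n)$.
\item[(c)] Any sufficiently small change of the cubic form of a transverse point is produced by a small perturbation of $Y$ which keeps the point transverse and its $2$-jet unchanged.
\end{itemize}
\end{prop}

\begin{proof}
To each $e\in S^{n-1}$ we assign a critical point with value $0$, choosing $\tau$ accordingly, and a matrix $A(e)\in\Sym_n$.

In case (D), take $u=e$, $x=\nabla f(e)$ and $A(e)=f''(e)$. This is odd because $f$ is odd, and $A(e)e=0$.

In case (S), fix $o\in\operatorname{int}K$, take $u=e$, and let $x$ be the centroid of $K\cap(o+e^\perp)$. Let $A(e)$ be the Hessian on $e^\perp$, extended by $A(e)e=0$. It is odd because $x$ is even in $e$ and $F(x,\tau,u)+F(x,\tau,-u)$ does not depend on $u$.

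In case (L), fix a small $\varepsilon>0$, take the critical point with $q^\pm=\pm\varepsilon e$, and let $A(e)=S''(\varepsilon e)-S''(-\varepsilon e)$.

In each case the corank of the critical point is at least that of $A(e)$ minus one, so Corollary \ref{odd-n} gives (a). These critical points form a compact set which depends continuously on $Y$. By Lemma \ref{jets} we can make $j^2F$ transversal to every $\Sigma^r$ on a compact neighbourhood of this set. Applying the same argument to the perturbed object gives (b). Statement (c) follows from Lemma \ref{jets} with $k=3$, because transversality at the given point is an open condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{corank}]
The lower bounds follow from Propositions \ref{dense}(a) and \ref{critical}. In case (D), $\Sigma^r$ has codimension $n+r(r+1)/2$ and the $(x,u)$-space has dimension $2n-1$. By Lemma \ref{jets}, for a dense set of ovaloids only coranks with $r(r+1)/2\le n-1$ occur, and by compactness this condition is open.

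For (ii), let $S$ be a cubic form, so that $S''(q^+)-S''(q^-)=S''(q^+-q^-)$. For each $e\ne0$ the linear map $S\mapsto S''(e)$ is onto $\Sym_n$. So, for almost every $S$, the map $S'':S^{n-1}\to\Sym_n$ is transversal to the rank strata, and then $k(k+1)/2\le n-1$ for all pairs.
\end{proof}

\section{Singularities of generic equidistants}\label{universal-section}

Let $g$ be a real function-germ at a critical point, with value $0$ and finite Milnor number. We say that $g$ {\bf occurs} in $F$ if some $F(\xi,\cdot)$ has a critical point with value $0$ at which it is stably right equivalent to $g$ and is versally unfolded by $F$. In case (D), a branch of $E_{1/2}(K)$ is then the stable wave front of type $g$. In case (L), a branch of $E_\lambda(L)$ is the stable caustic of type $g$ \cite{AGV}.

\begin{thm}\label{universal}
For every $\mu\ge1$ there is $n_0$ with the following property. If $n\ge n_0$, then for a generic $Y$, in each of the cases {\rm(D), (S), (L)}, all germs with Milnor number at most $\mu$ occur in $F$.
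\end{thm}

\begin{cor}
For $n\ge n_0$, all real A-D-E singularities with Milnor number at most $\mu$ are present on the Wigner caustic of a generic ovaloid in $\R^n$, and on $E_\lambda(L)$ for a generic closed Lagrangian submanifold $L\subset\R^{2n}$.
\end{cor}

Note that the theorem also covers singularities with moduli: all values of the moduli occur for the same $Y$. We need a real version of Birch's theorem on forms of odd degree (compare \cite{DK}).

\begin{lem}\label{birch}
Let $b=\binom{\sigma+2}3$. If $r\ge\sigma(b+1)$, every real cubic form $C$ on $\R^r$ vanishes on a subspace of dimension $\sigma$.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_\sigma$ range over the unit spheres of $\sigma$ independent subspaces of dimension $b+1$. Each of the $b$ values $C(v_i,v_j,v_l)$, $i\le j\le l$, of the polarized form is odd in at least one of the vectors. Together they form a section of a sum of $b$ nontrivial line bundles over $(\R P^b)^\sigma$. The top Stiefel--Whitney class is a product of $b$ nonzero linear forms in $\mathbb F_2[t_1,\dots,t_\sigma]/(t_1^{b+1},\dots,t_\sigma^{b+1})$. It is nonzero, so the section has a zero.
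\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Let $\mathcal P$ be the space of polynomials $c=\sum c_\alpha t^\alpha$ of degree at most $d=\mu+1$ in $t\in\R^\mu$. Consider a family $\Phi(c,t,y)$ of functions of $t$ and of further variables $y$, with parameter $c\in\mathcal P$. Suppose that $\partial_y\Phi=0$ and $\partial_y^2\Phi$ is nondegenerate at a point $(c^0,0,y^0)$, and let $\Phi^\flat(c,t)$ be the nearby critical value with respect to $y$. Call $\Phi$ {\it complete} if, for some such point, $c\mapsto j^d_0\Phi^\flat(c,\cdot)$ is a local diffeomorphism of $\mathcal P$ taking $c^0$ to $0$. By the implicit function theorem, completeness survives $C^\infty$-small changes of $\Phi$.

Say that $F$ {\it contains} a complete family if $F(\xi(c),\psi_c(t,y))$ is complete for some smooth map $\xi(c)$ and some smooth family of local parametrizations $\psi_c$ of the $u$-space. This is an open condition on $Y$, and it implies the conclusion of the theorem. Indeed, a germ with Milnor number at most $\mu$ has corank less than $\mu$, is $d$-determined, and its Jacobian ideal contains all germs of order greater than $d$ \cite{AGV}. So it is stably equivalent to some $g\in\mathcal P$. For small $\delta>0$, the polynomial $g(\delta t)$ is the $d$-jet of $\Phi^\flat(c,\cdot)$ for some $c$ near $c^0$. The derivatives of $\Phi^\flat$ in $c$ span all $d$-jets, so $\Phi$ is versal there. Hence so is $F$, from which $\Phi$ is induced.

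It remains to prove density. We first write down a complete family of degree three, by the familiar device of introducing a variable for each monomial (compare \cite{BCW}). Take variables $z_\alpha$ for $1\le|\alpha|\le d$ and $\eta_\alpha$ for $2\le|\alpha|\le d$. Let $t$ consist of the $z_\alpha$ with $|\alpha|=1$, and $y$ of all the other variables. For $|\alpha|\ge2$ fix a decomposition $\alpha=\alpha'+\alpha''$ with nonzero terms, and put
$$
P_c=c_0+\sum_{|\alpha|\ge1}c_\alpha z_\alpha+\sum_{|\alpha|\ge2}\eta_\alpha z_\alpha,\qquad
C_*=-\sum_{|\alpha|\ge2}\eta_\alpha z_{\alpha'}z_{\alpha''}.
$$
For $\Phi_*=P_c+C_*$, the equations $\partial_\eta\Phi_*=0$ give $z_\alpha=t^\alpha$. The Hessian in $y$ has a zero $\eta\eta$-block and a unitriangular $\eta z$-block. So there is a unique critical point in $y$, it is nondegenerate, and $\Phi_*^\flat(c,t)=c(t)$. Thus $\Phi_*$ is complete.

Let $\sigma$ be the number of variables $(t,y)$, and take $n$ so large that $\rho(n)\ge\sigma(\binom{\sigma+2}3+1)$. By Proposition \ref{dense}(b) we may assume that $F$ has a transverse point of corank $r\ge\rho(n)$. By Lemma \ref{birch}, its cubic form vanishes on a subspace of dimension $\sigma$. By Proposition \ref{dense}(c) we may perturb $Y$ so that the restriction to this subspace becomes a small nonzero multiple of $C_*$. Then, in suitable linear coordinates $v=(t,y,y')$ on $\R^r$, the cubic form satisfies $C(t,y,0)=C_*(t,y)$.

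Take $P=P_c+R^2|y'|^2$ and substitute $y'=y''/R$. As $R\to\infty$, the family $P+C$ tends to the complete family $\Phi_*+|y''|^2$. Fix $R$ so large that $P+C$ is complete. By Lemma \ref{rescale}, for small $\varepsilon$ the family
$$G\big(\xi_\varepsilon(P),v_\varepsilon(P)+\varepsilon v\big)+Q(v')$$
is complete. By \eqref{split}, it is contained in $F$.
\end{proof}

\section{Real critical points of perturbed cubic forms}\label{cubic-section}

A critical point of corank $r$ has multiplicity at least $2^r$, but this says nothing about the number of {\it real} points into which it splits. Call a real cubic form {\bf nondegenerate} if its discriminant is nonzero, that is, if it has no critical point in $\C^r\setminus\{0\}$. Such forms are open and dense.

\begin{thm}\label{cubic}
Let $C$ be a nondegenerate cubic form on $\R^r$, $r\ge2$. There is a real polynomial $P$ of degree at most $2$ such that $C+P$ has at least $e^{r/32}/(8r^2)$ nondegenerate real critical points.
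\end{thm}

These critical points are intersections of the Lagrangian graph of $\nabla C$ with an affine Lagrangian plane. We count them on average, in the manner of the Crofton formula for Lagrangian submanifolds of $\C P^r$ (see \cite{DE}). It is essential that the constant below is only polynomial in $r$.

For $U\in U(r)$, define $\pi_U:\C^r\to\R^r$ by $\pi_U(z)=\operatorname{Im}(Uz)$. The fibres of $\pi_U$ are affine Lagrangian planes.

\begin{lem}\label{crofton}
Let $\Lambda\subset\C^r$, $r\ge2$, be a Lagrangian submanifold which meets $\pi_U^{-1}(y)$ in at most $N$ points for almost every $(U,y)$. Then
$$
(2\pi)^{-r/2}\int_\Lambda e^{-|z|^2/2}\,d\vol\le8r^2N .
$$
\end{lem}

\begin{proof}
Fix $z\in\Lambda\setminus\{0\}$ and write $T_z\Lambda=V\R^r$ with $V$ unitary. The Jacobian of $\pi_U|_\Lambda$ at $z$ is
$$
J_U(z)=|\det\operatorname{Im}(UV)|=2^{-r}\big|\det\big(I-(UV)^T(UV)\big)\big| .
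$$
Let $e=z/|z|$ and $D_\zeta=ee^*+\zeta(I-ee^*)$. For $|\zeta|=1$, replacing $U$ by $UD_\zeta$ preserves both the Haar measure and the vector $Uz$. The function
$$p(\zeta)=\det\big(I-(UD_\zeta V)^T(UD_\zeta V)\big)$$
is a polynomial, so the mean of $|p|$ over the unit circle is at least $|p(0)|$.

Put $\omega=Ue=a+ib$, with $a,b\in\R^r$, and let $\kappa$ be the unit row vector $e^*V$. Then $p(0)=1-(\omega^T\omega)(\kappa\kappa^T)$, and therefore
$$
|p(0)|\ge1-|\omega^T\omega|\ge\tfrac12\big(1-|\omega^T\omega|^2\big)=2\big(|a|^2|b|^2-(a\cdot b)^2\big).
$$
For a random $U$, the vector $\omega$ is uniform on $S^{2r-1}$. Given $s=|b|^2$, the directions of $a$ and $b$ are independent and uniform, so the last expression has mean $2s(1-s)(1-1/r)\ge s(1-s)$. The variable $s$ has density $(s(1-s))^{r/2-1}/B(\frac r2,\frac r2)$, and $B(\frac r2,\frac r2)\le4^{1-r/2}$ because $s(1-s)\le\frac14$.

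Let $B_R$ be the ball of radius $R$ about $0$ in $\R^r$, and let $\chi$ be the indicator function of $B_{R/\sqrt r}$. Since $|\pi_Uz|=|z|\sqrt s$, for $|z|\le R$ we get
$$
\int_{U(r)}\chi(\pi_Uz)J_U(z)\,dU\ge\frac14\int_0^{1/r}\big(s(1-s)\big)^{r/2}ds\ge\frac{r^{-r/2}}{8r^2}.
$$
Here we used $(1-1/r)^{r/2}\ge\frac12$ and $\frac r2+1\le r$. On the other hand, for almost every $U$ the area formula gives
$$\int_\Lambda\chi(\pi_Uz)J_U(z)\,d\vol\le Nr^{-r/2}\vol B_R .$$
By Fubini's theorem, $\vol\{z\in\Lambda:|z|\le R\}\le8r^2N\vol B_R$. Integrating this against $Re^{-R^2/2}\,dR$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
For any cubic form $C$, let $N(C)$ be the largest number of nondegenerate real critical points of $C+P$ over all $P$. It is finite by B\'ezout's theorem. It is lower semicontinuous, and is unchanged by linear changes of variables and by multiplication of $C$ by a nonzero constant.

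Write $C=\frac16\sum C_{ijk}v_iv_jv_k$ with symmetric coefficients, and let $Q_k$ be the matrix $(C_{ijk})_{i,j}$. As in \cite{KN}, we minimize $\sum C_{ijk}^2$ over the closure of the $SL_r(\R)$-orbit of $C$. The discriminant is constant on this closure, so the minimizer is not zero. By semicontinuity it suffices to prove the bound for the minimizer. Its first variation gives $\tr(T\sum Q_k^2)=0$ for every traceless $T$. After multiplying by a constant, we may thus assume
\begin{equation}\label{balanced}
\sum_kQ_k^2=I .
\end{equation}

Let $v$ be a standard Gaussian vector in $\R^r$, and let $\Ex$ denote expectation. We have $\partial_kC=\frac12v^TQ_kv$, and the Hessian of $C$ is $H=\sum v_kQ_k$. By \eqref{balanced} and Wick's formula,
\begin{gather*}
\Ex|\nabla C-\Ex\nabla C|^2=\frac12\sum_k\tr Q_k^2=\frac r2,\qquad \Ex\tr H^2=r,\\
\Ex\tr H^4=\sum_{k,l}\big(2\tr Q_k^2Q_l^2+\tr Q_kQ_lQ_kQ_l\big)\le3r .
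\end{gather*}
The last step uses $\tr Q_kQ_lQ_kQ_l\le\tr Q_k^2Q_l^2$, a case of the Cauchy--Schwarz inequality.

Let $t_1,\dots,t_r$ be the eigenvalues of $H^2$. Then $\frac1r\Ex\sum t_j\delta_{t_j}$ is a probability measure on $[0,\infty)$ with mean at most $3$. The function $\psi(t)=t^{-1}\log(1+t/3)=\int_0^{1/3}(1+st)^{-1}ds$ is convex and decreasing. So Jensen's inequality gives
\begin{equation}\label{logdet}
\Ex\log\det(I+H^2/3)=\Ex\sum t_j\psi(t_j)\ge r\psi(3)=\frac r3\log2 .
\end{equation}

Now put $\phi(v)=(C(v)-v\cdot\Ex\nabla C)/\sqrt3$ and $\Lambda=\{v+i\nabla\phi(v)\}$. For almost every $U$ the fibres of $\pi_U$ are graphs of gradients of polynomials of degree at most $2$. By Sard's theorem almost all of them are transversal to $\Lambda$, and so meet it in at most $N(C)$ points. Lemma \ref{crofton}, Jensen's inequality and \eqref{logdet} give
$$
8r^2N(C)\ge\Ex\Big(e^{-|\nabla\phi|^2/2}\det(I+H^2/3)^{1/2}\Big)\ge\exp\Big(\frac r6\log2-\frac r{12}\Big).
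$$
Finally, $(2\log2-1)/12>1/32$.
\end{proof}

\section{Concurrent chords and sections}\label{chords-section}

\begin{thm}\label{main}
For all sufficiently large $n$ the following hold.
\begin{itemize}
\item[(i)] A generic ovaloid in $\R^n$ has an interior point lying on at least $e^{\sqrt n/25}$ affine diameters. The same is true generically among the ovaloids with any given width function.
\item[(ii)] A generic ovaloid in $\R^n$ has an interior point which is the centroid of at least $e^{\sqrt n/25}$ hyperplane sections.
\item[(iii)] For a generic closed Lagrangian submanifold $L\subset\R^{2n}$, some point equals $\lambda a^++(1-\lambda)a^-$ for at least $e^{\sqrt n/25}$ different pairs $\{a^+,a^-\}\subset L$.
\end{itemize}
In each case there is a nonempty open set of such points.
\end{thm}

The affine diameters of a body of constant width are its double normals. Therefore we have:

\begin{cor}
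For large $n$, both questions of Gr\"unbaum have an affirmative answer for generic ovaloids, even with $n+1$ replaced by any fixed power of $n$. A generic ovaloid of constant width has an interior point lying on the normals from at least $2e^{\sqrt n/25}$ boundary points.
\end{cor}

\begin{proof}[Proof of Theorem \ref{main}]
In each of the cases (D), (S), (L), consider the set of those $Y$ for which $F$ has a transverse point $(\xi_0,u_0)$ of corank $r\ge\rho(n)$ with nondegenerate cubic form. By Proposition \ref{dense}(b) and (c) this set is dense. In case (D) it is dense among the ovaloids with a given width function, since our perturbations preserve $w$. It is also open, because a transversal intersection with $\Sigma^r$ persists, and the kernel and the cubic form vary continuously.

Take such a $Y$, with cubic form $C$, and take $P$ from Theorem \ref{cubic}. Nondegenerate critical points persist under $C^2$-small changes. So, by Lemma \ref{rescale} and \eqref{split}, for all small $\varepsilon$ the function $F(\xi_\varepsilon(P),\cdot)$ has at least
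$$
\frac{e^{r/32}}{8r^2}\ge\frac{e^{\rho(n)/32}}{8n^2}\ge e^{\sqrt n/25}
$$
nondegenerate critical points, which tend to $u_0$ as $\varepsilon\to0$. The last inequality holds for large $n$ because $\sqrt2/32>1/25$. The same count holds for all $\xi$ near $\xi_\varepsilon(P)$.

Now apply Proposition \ref{critical}. In cases (D) and (S), no two of these critical points are antipodal, so they give different diameters or different hyperplanes. In case (D), $\xi_0$ is the midpoint of a diameter, so nearby points are interior to $K$. In case (L), the pairs are all close to one ordered pair of distinct points, so they are different as unordered pairs.
\end{proof}

\subsection{The number of diameters which can coalesce}

\begin{defn}
The {\bf local concurrence number} $\nu(K)$ is the supremum of the integers $N$ for which there are a diameter $l$ and a point $x\in l$ such that, for every $\varepsilon>0$, some point within $\varepsilon$ of $x$ lies on $N$ diameters within $\varepsilon$ of $l$.
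\end{defn}

For a generic oval $\nu(K)=3$, and this value is attained at the cusps of the centre symmetry set.

\begin{thm}\label{local}
For large $n$, a generic ovaloid $K\subset\R^n$ satisfies
$$
e^{\sqrt n/25}\le\nu(K)\le(n+2)^{\sqrt{2n}} .
$$
\end{thm}

\begin{proof}
The lower bound was obtained in the last proof. Put $r=\lfloor\sqrt{2n}\rfloor$ and $M=(n+2)^r$. A critical point with Milnor number $\mu$ splits into at most $\mu$ critical points in any unfolding \cite{AGV}. So it suffices to show that, generically, all critical points in the family (D) with $x$ in a large closed ball have $\mu\le M$.

Let $J$ be the space of complex $(M+1)$-jets in $n-1$ variables without constant and linear terms. Let $Z\subset J$ consist of the $g$ for which
$$\dim\C[[u]]/\big((\partial g)+\mathfrak m^{M+1}\big)>M,$$
where $\mathfrak m$ is the maximal ideal. By Nakayama's lemma this is equivalent to $\mu>M$. The set $Z$ is algebraic. It is invariant under linear changes of variables and under multiplication by nonzero constants, and hence so is each irreducible component $Z'$. We claim that $\operatorname{codim}Z'\ge n+1$.

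If all elements of $Z'$ have corank greater than $r$, its codimension is at least $(r+1)(r+2)/2>n$. Otherwise $Z'$ contains some $g$ whose quadratic part is the sum of $g_0=\sum_{j>r}u_j^2$ and a form in $u_1,\dots,u_r$. Then $Z'$ also contains
$$
g_0=\lim_{s\to0}s^{-2}g(s^2u_1,\dots,s^2u_r,su_{r+1},\dots,su_{n-1}).
$$
Consider the affine space of dimension $n+1$ formed by the jets $g_0+\sum_{i\le r}p(u_i)$, where $p$ is a linear combination of $t^3,\dots,t^{n+3}$. If $p$ is nonzero and vanishes to order $b$ at $0$, the Milnor number is $(b-1)^r\le M$. So this affine space meets $Z'$ exactly in $g_0$, and the claim follows from the theorem on the dimension of an intersection.

Thus the real jets of critical points with $\mu>M$ form a closed set, which is a finite union of submanifolds of codimension at least $(n-1)+(n+1)=2n$. The $(x,u)$-space has dimension $2n-1$. By Lemma \ref{jets}, $j^{M+1}F$ misses this set for a dense set of ovaloids, and by compactness this condition is open.
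\end{proof}

\subsection{Discussion}

All the lower bounds above come from one symmetry: the Hessian of the generating family changes sign when the two ends of a chord, or the two sides of a section, are exchanged. The normals of a general convex body have no such symmetry, and an ellipsoid with distinct axes has at most $2n$ normals through any point. For $\lambda=1/2$, the chords in Theorem \ref{main}(iii) index the terms of the semiclassical Wigner function of $L$ \cite{Ber}, \cite{OH}. So, in some region of phase space, the number of these terms is generically superpolynomial in the number of degrees of freedom.

The choice of topology matters in Theorem \ref{main}. Rough perturbations create concurrent diameters at will, and in a body which is typical for the Hausdorff metric most points lie on infinitely many of them \cite{BZ}. Theorem \ref{local} shows that smooth perturbations cannot do this: near a generic ovaloid, the local concurrence number is bounded in terms of $n$.

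We made no attempt to optimize the constant $1/25$, and the proof gives Theorem \ref{main} for $n\ge10^8$. Two questions are left open. The first is whether a superpolynomial bound holds for every convex body. Theorem \ref{corank} needs no genericity for its lower bounds, but the splitting of a degenerate critical point does. The second is whether diameters which are far apart must raise the total count for a generic ovaloid above $\exp(n^{1/2+o(1)})$.

\end{document}
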